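\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\def\BC{{\mathbb{C}}}
\def\BN{{\mathbb{N}}}
\def\BQ{{\mathbb{Q}}}
\def\BR{{\mathbb{R}}}
\def\BZ{{\mathbb{Z}}}
\def\bv{{\boldsymbol{v}}}
\def\bX{{\mathbf{X}}}
\def\bZ{{\mathbf{Z}}}
\def\fA{{\mathfrak{A}}}
\def\fU{{\mathfrak{U}}}
\def\fY{{\mathfrak{Y}}}
\def\CC{{\mathcal{C}}}
\def\CE{{\mathcal{E}}}
\def\sF{{\mathscr{F}}}
\def\sH{{\mathscr{H}}}
\def\sP{{\mathscr{P}}}
\def\sS{{\mathscr{S}}}
\def\D{{\mathsf{D}}}
\def\K{{\mathsf{K}}}
\def\pot{{\mathsf{W}}}
\def\wc{{\mathsf{wc}}}
\def\MF{{\mathrm{MF}}}
\def\Fact{{\mathrm{Fact}}}
\def\Hom{{\mathrm{Hom}}}
\def\End{{\mathrm{End}}}
\def\Ker{{\mathrm{Ker}\,}}
\def\Tot{{\mathrm{Tot}\,}}
\def\Tr{{\mathrm{Tr}}}
\def\e{{\epsilon}}

\begin{document}

\title[Braid relations for reflection functors]{Braid relations for reflection functors \\ on matrix factorizations}
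\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that reflection functors between categories of matrix factorizations on the quiver varieties of any symmetrizable Cartan matrix, suitably normalized, satisfy the Weyl group relations. This problem was raised by Negu\c{t}. Combining the reflection functors with wall-crossing, we obtain a braid group action on these categories, and hence on equivariant critical $K$-theory.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The setting}

Let $C = (c_{ij})_{i,j \in I}$ be a generalized Cartan matrix with Weyl group $W$, and fix positive integers $d_i$ such that $d_ic_{ij} = d_jc_{ji}$. Consider the graph with vertex set $I \sqcup I'$, where $I' = \{i'\}_{i \in I}$, with an edge $i \sim j$ whenever $c_{ij}<0$ and an edge $i \sim i'$ for all $i$. Put $n_{ij} = -c_{ij}$ and $n_{ii'} = n_{i'i} = 1$. An edge $k \sim l$ with $k \in I$ gives two opposite arrows $a,\bar a$, and we set $d_a = d_{\bar a} = d_kn_{kl}$.

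We fix framing spaces $V_{i'}$ of dimensions $v_{i'}$. For $\bv = (v_i) \in \BN^I$, take vector spaces $V_i$ of dimensions $v_i$, and let $R_{\bv}$ be the space of representations
\[
M = \Big\{ \e_i : V_i \rightarrow V_i, \quad x_{lk} : V_k \rightarrow V_l \Big\}_{i \in I, \ k \sim l}
\]
By convention $\e_{i'} = 0$. The potential which governs non-simply-laced quiver varieties (see \cite{GLS, N1, VV}) is
\[
\pot = \sum_{i \in I} \sum_{l \sim i} \Tr \left(\e_i^{n_{il}} x_{il} x_{li} \right)
\]
It is invariant under $G_{\bv} = \prod_{i \in I} GL(V_i)$. Let $T$ be the product of a maximal torus of $\prod_i GL(V_{i'})$ with the torus whose coordinates $q,\chi,\{t_a\}$ are subject to $t_at_{\bar a}q^{2d_a} = \chi$. It scales $\e_i$ by $q^{2d_i}$ and $x_a$ by $t_a$, hence $\pot$ by $\chi$.

We regard $\theta \in \BR^I$ as a linear form on the root lattice $\BZ^I$. A representation is \emph{$\theta$-semistable} if $\theta \leq 0$ on the dimension vectors of its subrepresentations supported on $I$, and $\theta \geq 0$ on those of its quotients supported on $I$. Our object of study is
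\begin{equation}
\label{eqn:mf}
\MF_{\bv}^{\theta} = \MF \Big( \big[ R_{\bv}^{\theta\text{-ss}} / G_{\bv} \times T \big], \pot \Big)
\end{equation}
the (idempotent complete) category of equivariant matrix factorizations. Its Grothendieck group is equivariant critical $K$-theory. We set \eqref{eqn:mf} equal to $0$ if $\bv$ has a negative entry. Call $\theta$ \emph{generic} if $1$ and the $\theta_i$ are linearly independent over $\BQ$. In this case $G_{\bv}$ acts freely on the semistable locus.

\subsection{The braid relations}

The Weyl group acts on the pairs $(\bv,\theta)$. The reflection $s_k$ fixes $v_j$ for $j \neq k$, and
\[
(s_k\bv)_k = \sum_{l \sim k} n_{kl}v_l - v_k, \qquad (s_k\theta)_j = \theta_j - c_{kj}\theta_k
\]
For simply-laced $C$ and generic $\theta$, the critical loci of $\pot$ are Nakajima quiver varieties and \eqref{eqn:mf} are their derived categories. The action above is then realized by isomorphisms of varieties (\cite{L2, M, Na}), and a braid group action on the derived categories for fixed $\theta$ was constructed in \cite{CK, CKL}.

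For other $C$ the critical loci are singular in general, and an isomorphism between them does not by itself identify the categories \eqref{eqn:mf}. Reflections of graded critical points were defined in \cite{N1}. Lifts of the reflections to equivalences of categories were introduced in \cite{N2}, where the relations between the lifts were left open (Conjecture 1.7 of \emph{loc.~cit.}). The motivation given there is to obtain braid relations in critical $K$-theory, and then a group action for fixed $\theta$ by means of wall-crossing.

In Subsection \ref{sub:construction} we construct, by Kn\"orrer periodicity, equivalences
\begin{equation}
\label{eqn:f}
\sF_k : \MF_{\bv}^{\theta} \xrightarrow{\sim} \MF_{s_k\bv}^{s_k\theta} \qquad \text{for } \theta_k < 0
\end{equation}
which lift the reflections of critical points. For $\theta_k > 0$ we let $\sF_k$ be the inverse equivalence. Let $m_{ij}$ be the order of $s_is_j$.

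\begin{theorem}
\label{thm:main}
If $\theta$ does not vanish on any real root, then for all $\bv$ and all $i \neq j$ with $m_{ij} < \infty$ there is an isomorphism of functors on $\MF_{\bv}^{\theta}$
\[
\underbrace{\cdots \circ \sF_i \circ \sF_j \circ \sF_i}_{m_{ij} \text{ factors}} \ \cong \ \underbrace{\cdots \circ \sF_j \circ \sF_i \circ \sF_j}_{m_{ij} \text{ factors}}
\]
\end{theorem}

\noindent Such a relation is sensitive to twisting by line bundles, so we define \eqref{eqn:f} from scratch. The theorem refers to our normalization, which we have not compared with the formulas of \cite{N2}.

Now fix a generic $\theta$ with negative entries. Composing \eqref{eqn:f} with a window equivalence of \cite{HLS}, specified in Subsection \ref{sub:wall}, gives $\sigma_k : \MF_{\bv}^{\theta} \xrightarrow{\sim} \MF_{s_k\bv}^{\theta}$.

\begin{theorem}
\label{thm:braid}
The equivalences $\{\sigma_k\}_{k \in I}$ satisfy the braid relations up to isomorphism. Thus the braid group of $C$ acts weakly on $\bigoplus_{\bv} \MF_{\bv}^{\theta}$, and it acts on the corresponding equivariant critical $K$-theory, without localization.
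\end{theorem}

\noindent To prove Theorem \ref{thm:main}, we describe $\sF_k$ in two ways. After orienting the edges, Koszul duality turns matrix factorizations into sheaves on a derived stack of modules. If $k$ is a sink, then $\sF_k$ is induced by a reflection functor in the sense of \cite{BGP, GLS}. For an arbitrary orientation, we show that $\sF_k$ is also given by the stack of module homomorphisms whose cone is supported at $k$. Reflection functors act on homomorphisms and their cones, so the first description allows us to conjugate the second. The braid relation then follows from a short calculation in rank two.

Proving a braid relation by conjugating one generator into another is the strategy of \cite{CK}, and our changes of orientation play the role of the Fourier transforms of \cite{L1}.

\section{The proof}

All stacks and morphisms will be over $BT$. We write $\fY_{\bv} = [R_{\bv}/G_{\bv} \times T]$, and we often omit characters of $T$ from the sources and targets of maps.

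\subsection{Critical points}

For $k \sim l$, let
\[
P_{kl} = \BC[u_k,u_l] \big/ \big(u_k^{n_{kl}} + u_l^{n_{lk}} \big), \qquad h_{kl} = \e_k^{n_{kl}}x_{kl} + x_{kl}\e_l^{n_{lk}}
\]
We let $u_l$ act on $V_l$ by $\e_l$. Given $k \in I$, consider the $\BC[u_k]$-module
\[
\widetilde{V}_k = \bigoplus_{l \sim k} P_{kl} \otimes_{\BC[u_l]} V_l = \bigoplus_{l \sim k} \bigoplus_{r=0}^{n_{kl}-1} u_k^r V_l
\]
and the linear maps $\Phi : \widetilde{V}_k \rightarrow V_k$ and $\Psi : V_k \rightarrow \widetilde{V}_k$ given by
\[
\Phi \big|_{u_k^rV_l} = \e_k^r x_{kl}, \qquad \Psi = \sum_{l,r} u_k^r \, x_{lk} \e_k^{n_{kl}-1-r}
\]
They are $\BC[u_k]$-linear precisely when $h_{kl}=0$, respectively $h_{lk}=0$, for all $l$. Every pair of $\BC[u_k]$-linear maps arises in this way from unique $x_{kl}, x_{lk}$. A point is critical for $\pot$ if and only if all the $h$'s vanish and $\Phi\Psi = 0$ at every $k \in I$.

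Fix $k$. Let $\fU_{\bv} \subset \fY_{\bv}$ be the open substack where $\Phi$ is surjective, and $\bar{\fU}_{\bv}$ the one where $\Psi$ is injective. For a critical point $M \in \fU_{\bv}$, define $\bar M = \sS_k(M)$ by keeping all data away from $k$ and setting
\[
\bar V_k = \Ker \Phi, \qquad \bar\Psi = \text{the inclusion}, \qquad \bar\Psi \bar\Phi = \Psi\Phi
\]
Then $\bar\Phi\bar\Psi = 0$, and the compositions $x_{lk}x_{kl}$ are unchanged because they are entries of $\Psi\Phi$. So $\sS_k$ is an isomorphism between the critical loci in $\fU_{\bv}$ and $\bar{\fU}_{s_k\bv}$, whose inverse takes the cokernel of $\bar\Psi$. This construction and the following argument are those of \cite{Na, N1}.

\begin{lemma}
\label{lem:stable}
Let $\theta_k<0$. The $\theta$-semistable critical points of $\fY_{\bv}$ lie in $\fU_{\bv}$, the $s_k\theta$-semistable critical points of $\fY_{s_k\bv}$ lie in $\bar{\fU}_{s_k\bv}$, and they correspond under $\sS_k$.
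\end{lemma}

\begin{proof}
The first two claims hold because $\mathrm{Coker}\,\Phi$ is a quotient and $\Ker \Psi$ is a subrepresentation, both supported at $k$. For a subrepresentation $U \subset M$, put $\theta(U) = \theta(\dim U)$ if $U$ vanishes on $I'$, and $\theta(U) = \theta(\dim U - \bv)$ if $U$ contains all the framing spaces. Semistability means that all these numbers are $\leq 0$.

Given such a $\bar U \subset \bar M$, replace $\bar U_k$ by $U_k = \Phi(\widetilde{U}_k)$. This defines a subrepresentation $U \subset M$, since $\Psi\Phi = \bar\Psi\bar\Phi$ preserves $\widetilde{U}_k$. We have $\dim U_k \leq \dim \widetilde{U}_k - \dim \bar U_k$, hence $\theta(U) \geq (s_k\theta)(\bar U)$. Conversely, given $U \subset M$, put $\bar U_k = \widetilde{U}_k \cap \Ker \Phi$. This defines a subrepresentation of $\bar M$ for which both inequalities are reversed.
\end{proof}

\subsection{Koszul duality}

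Let $\Fact$ denote the coderived category of quasi-coherent factorizations of a function of weight $\chi$. Its compact objects form $\MF$, it satisfies $[2] = \otimes \chi$, and it only depends on an open neighborhood of the critical locus. For a (virtual) vector bundle $E$, put
\[
E^\vee = E^* \otimes \chi, \qquad \D(E) = \det E \, [-\mathrm{rank}\, E]
\]
so that $\D(E^\vee) = \D(E)^{-1}$. Given sections $e$ of $E$ and $t$ of $E^\vee$, we write $\{e,t\}$ for the Koszul factorization $\bigoplus_n \wedge^n E^*[n]$ of $\langle t,e\rangle$, with differential $\iota_e + t \wedge$. Then
\begin{equation}
\label{eqn:swap}
\{t,e\} \cong \{e,t\} \otimes \D(E)
\end{equation}
If some summand of $e$ is a transverse section, one may delete it after restricting to its zero locus.

A \emph{chart} $(\fA,E,h)$ consists of a smooth quotient stack $\fA$, a vector bundle $E$ and a section $h$. It presents the derived zero locus $\bX$ of $h$. For each of our charts, there will be a central one-parameter subgroup which acts trivially on $\fA$ and $E$, and with weight $1$ on $\chi$. Let $\mathcal{I}(\bX)$ be the category $\mathrm{IndCoh}(\bX)$ with $\chi$ identified with $[2]$. That is, we take modules over $\BC[\beta^{\pm 1}]$, where $\beta$ implements this identification. It is equivalent to the weight $0$ part of $\mathrm{IndCoh}(\bX)$ for any one-parameter subgroup as above. Koszul duality (\cite{H, I, S}, in the form of \cite[Theorem 2.3.3]{T}) is the equivalence
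\[
\K : \mathcal{I}(\bX) \xrightarrow{\sim} \Fact \big(\Tot E^\vee, \langle y,h \rangle \big)
\]
given by tensoring over $\mathcal{O}_{\bX}$ with $\{h,y\}$, where $y$ is the tautological section.

Consider a second chart $(\fA_1,E_1,h_1)$, a smooth map $p : \fA \rightarrow \fA_1$ with relative tangent complex $T_p$, and $\gamma : E \rightarrow p^*E_1$ such that $\gamma h = p^*h_1$. These induce $\pi : \bX \rightarrow \bX_1$. In terms of the diagram $\Tot E^\vee \xleftarrow{\gamma^\vee} \Tot p^*E_1^\vee \xrightarrow{p} \Tot E_1^\vee$, we have
\begin{equation}
\label{eqn:functoriality}
\K \pi_* \K^{-1} \cong p_* (\gamma^\vee)^*, \qquad \K \pi^! \K^{-1} \cong (\gamma^\vee)_* \, p^* \otimes \D(T_p)^{-1}
\end{equation}
(see \cite[Section 2.4]{T}). The first formula follows from the definition of $\K$. The second follows from it by adjunction when $p$ is the identity, and from the definition when $\gamma$ is the identity.

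Our correspondences will be cut out by equations with a single syzygy. Let $(\fA_n,E_n,h_n)$ be charts of $\bX_n$ for $n = 1,2$, let $p_n : \fA \rightarrow \fA_n$ be smooth maps, and let $e$ be a section of a bundle $F$ on $\fA$. Suppose we have a surjection of bundles on $\fA$
\begin{equation}
\label{eqn:syzygy}
(-\alpha_1,\alpha_2,-\alpha) : E_1 \oplus E_2 \oplus F \twoheadrightarrow S \quad \text{such that} \quad \alpha_2h_2 - \alpha_1h_1 = \alpha e
\end{equation}
Its kernel $E$, with the section $(h_1,h_2,e)$, presents a correspondence $\bX_1 \xleftarrow{\pi_1} \bZ \xrightarrow{\pi_2} \bX_2$.

\begin{lemma}
\label{lem:kernel}
The functor $\K\pi_{2*}\pi_1^!\K^{-1}$ is given by pull-back and push-forward along
\[
\Tot E_1^\vee \xleftarrow{\alpha_1^\vee} \Tot S^\vee \xrightarrow{\alpha_2^\vee} \Tot E_2^\vee
\]
with kernel $\{\alpha^\vee g, e\} \otimes \D(T_{p_1})^{-1}$, where $g$ is the tautological section of $S^\vee$.
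\end{lemma}

\begin{proof}
By \eqref{eqn:functoriality}, we must compute $(\gamma_2^\vee)^*(\gamma_1^\vee)_*$ for the projections $\gamma_n : E \rightarrow E_n$. Factor $\gamma_2^\vee$ as
\[
E_2^\vee \hookrightarrow E_2^\vee \oplus F^\vee \rightarrow E^\vee = (E_1^\vee \oplus E_2^\vee \oplus F^\vee)/S^\vee
\]
The second map is transverse to $\gamma_1^\vee$. Their fiber product is $S^\vee$, which maps to $E_1^\vee$ by $\alpha_1^\vee$ and to $E_2^\vee \oplus F^\vee$ by $(\alpha_2^\vee,-\alpha^\vee)$. If $z$ denotes the coordinate on $F^\vee$, then pull-back along the first map amounts to tensoring with $\{z,-e\}$ and pushing forward along $F^\vee$. We conclude by base change and the projection formula.
\end{proof}

\subsection{Constructing $\sF_k$}
\label{sub:construction}

An \emph{orientation} $\Omega$ is a choice of one arrow for every edge, framing edges included. For $a : k \rightarrow l$, let $R_a = \Hom(V_k,V_l) \otimes t_a$. The stack of all $\{\e_i, x_a\}_{i \in I, a \in \Omega}$, with the section $\{h_a\}_{a \in \Omega}$ of $E = \bigoplus_{a \in \Omega} R_a q^{2d_a}$, is a chart. It satisfies $\Tot E^\vee = \fY_{\bv}$ and $\langle y,h \rangle = \pot$. Let $\bX_{\bv}^\Omega$ be its derived zero locus.

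By an \emph{$\Omega$-module}, we mean a collection of $\BC[u_k]$-modules $V_k$ with $\BC[u_l]$-linear maps $P_{lk} \otimes V_k \rightarrow V_l$ for all $k \rightarrow l$ in $\Omega$. The two-term complex $x_{lk} \mapsto h_{lk}$ computes $R\Hom_{\BC[u_l]}(P_{lk} \otimes V_k,V_l)$. Therefore, $\bX_{\bv}^\Omega$ is the derived moduli stack of $\Omega$-modules whose components at $I'$ are the fixed framing spaces.

Fix a reference orientation $\Omega_0$, and normalize Koszul duality by
\[
\K_\Omega = L_\Omega \otimes \K, \qquad L_\Omega = \bigotimes_{a \in \Omega \setminus \Omega_0} L_a, \qquad L_a = \D(R_aq^{d_a})
\]
Since $L_{\bar a} = L_a^{-1}$, replacing $\bar a$ by $a$ in $\Omega$ always multiplies $L_\Omega$ by $L_a$.

Suppose that $k \in I$ is a sink of $\Omega$, and let $s_k\Omega$ be obtained by reversing the arrows at $k$. The reflection functor $\Sigma_k$ replaces $V_k$ by the homotopy fiber of $\Phi : \widetilde{V}_k \rightarrow V_k$, which we twist by $\chi q^{-2d_k}$ to preserve $T$-equivariance. It is an equivalence between the derived categories of $\Omega$-modules and $s_k\Omega$-modules over any base, whose inverse takes the cone of $\Psi$. So it gives an isomorphism between the open substacks
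\begin{equation}
\label{eqn:bgp}
\bX_{\bv}^\Omega \supset \{\Phi \text{ surjective}\} \xrightarrow{\ \Sigma_k\ } \{\Psi \text{ injective}\} \subset \bX_{s_k\bv}^{s_k\Omega}
\end{equation}
and we define
\begin{equation}
\label{eqn:definition}
\sF_k = \K_{s_k\Omega} \circ \Sigma_{k*} \circ \K_\Omega^{-1} : \Fact(\fU_{\bv}) \xrightarrow{\sim} \Fact(\bar{\fU}_{s_k\bv})
\end{equation}

Let us make this explicit, using bars for all data on the target. The graph of \eqref{eqn:bgp} parameterizes pairs of modules which agree away from $k$, with $\Phi$ surjective and $\bar\Psi$ injective, together with a null-homotopy of $\Phi\bar\Psi$ in $R\Hom_{\BC[u_k]}(\bar V_k,V_k)$. It is therefore presented as in \eqref{eqn:syzygy}, with $e = \Phi\bar\Psi$ and the syzygy
\[
\sum_{l \sim k} \big( x_{kl}\bar h_{lk} - h_{kl}\bar x_{lk} \big) = e\bar\e_k - \e_ke
\]
(together with $\bar h_a - h_a = 0$ for the arrows away from $k$). The coordinate dual to this syzygy is a map $f : V_k \rightarrow \bar V_k$, and $\alpha^\vee f = \bar\e_kf - f\e_k$. The maps $\alpha_1^\vee$ and $\alpha_2^\vee$ are
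\begin{equation}
\label{eqn:z}
x_{lk} = \bar x_{lk}f, \qquad \bar x_{kl} = fx_{kl}
\end{equation}
If $\alpha^\vee f$ and $\alpha_2^\vee f$ vanish, then $f\Phi = 0$ and so $f=0$. This is the surjectivity required in \eqref{eqn:syzygy}.

Let $\sP_k$ be the transform with kernel $\{\bar\e_kf - f\e_k, \Phi\bar\Psi\}$ on the smooth stack of triples $(M,\bar M,f)$ which agree away from $k$ and satisfy \eqref{eqn:z}. We have
\[
T_{p_1} = (q^{2d_k}-1)\End(\bar V_k) + \sum_{a : k \rightarrow l} \bar R_a, \qquad \sum_{a : k \rightarrow l} d_a \, \mathrm{rank}\, \bar R_a = d_k\bar v_k(v_k+\bar v_k)
\]
and $\bar L_{s_k\Omega} = \bar L_\Omega \otimes \bigotimes_{a : k \rightarrow l} \bar L_a$. Thus Lemma \ref{lem:kernel} gives
\begin{equation}
\label{eqn:explicit}
\sF_k \cong \bar L_\Omega \circ \sP_k \circ L_\Omega^{-1} \otimes q^{d_k\bar v_k(v_k-\bar v_k)}
\end{equation}
The factors $L_a$ with $a$ away from $k$ cancel, so $\sF_k$ does not depend on $\Omega$.

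\begin{lemma}
\label{lem:fibers}
Let $\CE \in \MF(\fU_{\bv})$ and $\bar{\CE} = \K\Sigma_{k*}\K^{-1}(\CE)$. If $M$ is a critical point fixed by a cocharacter $\lambda$ of $G_{\bv}$, then as representations of $\lambda$ we have
\[
H^\bullet \big(\CE|_M \big) \otimes \wedge^\bullet T_{p_1}^* \cong H^\bullet \big(\bar{\CE}|_{\sS_k(M)} \big) \otimes \wedge^\bullet T_{p_2}^*
\]
\end{lemma}

\begin{proof}
In the above chart of the graph, the maps $p_n$ are smooth and representable, and the maps $\pi_n$ are isomorphisms. Comparing tangent complexes, we see that at any point of the graph $\gamma_n$ is surjective, and the differential of the section identifies $T_{p_n}$ with $\Ker \gamma_n$. So \'etale locally and $\lambda$-equivariantly, the chart of the graph is the product of the $n$-th chart with the vector space $T_{p_n}$ and its tautological section.

By \eqref{eqn:functoriality}, the functor $\K\pi_n^!\K^{-1}$ is then the Kn\"orrer periodicity functor twisted by $\D(T_{p_n})^{-1}$, and it multiplies fibers by $\wedge^\bullet T_{p_n}^*$. The objects $\CE$ and $\bar{\CE}$ have the same image under these two functors. A critical point upstairs lies in the images of both $\gamma_1^\vee$ and $\gamma_2^\vee$. It therefore comes from a triple \eqref{eqn:z} with $\bar\e_kf = f\e_k$ and $\Phi\bar\Psi=0$, which means that $\bar M = \sS_k(M)$.
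\end{proof}

\noindent A matrix factorization vanishes near a point if and only if its fiber there is acyclic. Hence \eqref{eqn:definition} transforms supports according to $\sS_k$. By Lemma \ref{lem:stable}, it descends to an equivalence between the categories $\Fact$ of the semistable loci. Passing to compact objects yields \eqref{eqn:f}.

\subsection{Hecke functors}

Let $J \subset I$ consist of one or two vertices. Let $\CC$ be a class of complexes of $\Omega$-modules supported on $J$, and assume that membership in $\CC$ is an open condition. For any $\bv,\bv'$, consider the derived stack of homomorphisms $f : N \rightarrow N'$ of $\Omega$-modules which are the identity on $I'$ and whose cone lies in $\CC$. Let $\bZ_{\CC}$ be its largest quasi-smooth open substack. The correspondence
\[
\bX_{\bv}^\Omega \xleftarrow{\pi_1} \bZ_{\CC} \xrightarrow{\pi_2} \bX_{\bv'}^\Omega
\]
defines for all $\theta,\theta'$ a functor between the categories $\Fact$ of the semistable loci:
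\[
\sH_{\CC} = \iota'^* \circ \K_\Omega \, \pi_{2*}\pi_1^! \, \K_\Omega^{-1} \circ \iota_* \otimes q^{\langle \bv,\bv-\bv' \rangle_\Omega}
\]
Here $\iota$ and $\iota'$ are the inclusions of the $\theta$-semistable locus of $\fY_{\bv}$ and the $\theta'$-semistable locus of $\fY_{\bv'}$, and
\[
\langle \bv,\bv-\bv' \rangle_\Omega = \sum_{k \in I} d_kv_k(v_k-v_k') - \sum_{(a : k \rightarrow l) \in \Omega} d_av_k(v_l-v_l')
\]
Let $\CC(k)$ be the class of complexes which are acyclic at all vertices other than $k$.

\begin{proposition}
\label{prop:hecke}
The functors $\sH_{\CC}$ have the following properties.

\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $\sH_{\CC}$ does not depend on the orientation of the edges with an endpoint outside $J$.

\item If $\theta_k<0$ and $(\bv',\theta') = (s_k\bv,s_k\theta)$, then $\sH_{\CC(k)} \cong \sF_k$ for every orientation.

\item If $k \in J$ is a sink of $\Omega$ and $\theta_k,\theta_k'<0$, then $\sF_k \circ \sH_{\CC} \cong \sH_{\Sigma_k\CC} \circ \sF_k$. On the right, $s_k$ is applied to all of $\Omega,\bv,\bv',\theta,\theta'$.
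\end{enumerate}
\end{proposition}

\noindent The proof occupies Subsection \ref{sub:proof}. The only other input for Theorem \ref{thm:main} is the following calculation. Let $J = \{i,j\}$ and $m = m_{ij} < \infty$, and write $k_1,k_2,k_3,\ldots$ for the alternating sequence $j,i,j,\ldots$. Orient the edge between $i$ and $j$, if there is one, towards $j$. Note that the action of $\Sigma_i$ and $\Sigma_j$ on complexes supported on $J$ does not involve the other edges.

\begin{lemma}
\label{lem:rank two}
We have $\Sigma_{k_{m-1}} \cdots \Sigma_{k_1}\CC(i) = \CC(k_m)$.
\end{lemma}

\begin{proof}
An object of $\CC(i)$ is obtained by tensoring a complex of $\BC[u_i]$-modules with the free module $\BC[u_i]$ placed at $i$. It suffices to show that the composition takes this free module to an invertible bimodule placed at $k_m$. This is clear for $m=2$.

Otherwise, the rings at the two vertices are $B = \BC[u]$ and $A = \BC[u^d]$, where $d = 1,2,3$ for $m = 3,4,6$, and $P_{ij} = B$. Let $\rho : B \rightarrow A$ take the coefficient of $u^{d-1}$ in the basis $1,\dots,u^{d-1}$. All tensor products below are over $A$. Reflection at the vertex of $B$ takes the fiber of $B \otimes V_A \rightarrow V_B$, and maps it to $V_A$ by $\rho \otimes 1$. Reflection at the vertex of $A$ takes the fiber of $V_B \rightarrow V_A$. Put
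\[
\xi = u \otimes 1 - 1 \otimes u, \qquad \eta = u^2 \otimes 1 + u \otimes u + 1 \otimes u^2
\]
The ideal $(\xi) \subset B \otimes B$ has basis $\{u^r\xi\}_{0 \leq r \leq d-2}$ as a right $B$-module, and $(\rho \otimes 1)(u^r\xi) = \delta_{r,d-2}$. Using this, one sees that all the maps encountered are surjective, with the following kernels:
\[
\begin{array}{c|ccccc}
\BC[u_i] & \text{step } 1 & \text{step } 2 & \text{step } 3 \ (d=3) & \text{step } 4 \ (d=3) & \text{step } 5 \ (d=3) \\ \hline
A & B & \Ker \rho & B\xi & A\xi & 0 \\
B & B & (\xi) & \xi B & \eta B & 0
\end{array}
\]
For $d=1$ the kernel at step $2$ is $0$, and for $d=2$ the kernel at step $3$ is $0$. In every case, step $m-1$ produces $0$ and step $m-2$ produces an invertible bimodule.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The claim is that the composition around a $2m$-gon of equivalences is the identity. This may be checked at any vertex of the polygon, so we assume $\theta_i,\theta_j<0$. Put
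\[
w_r = s_{k_r} \cdots s_{k_1}, \qquad \CC_r = \Sigma_{k_r} \cdots \Sigma_{k_1}\CC(i)
\]
for $0 \leq r \leq m-1$. Membership in $\CC_r$ is an open condition, because it says that a certain perfect complex is acyclic. Let $\sH_r$ be the functor $\sH_{\CC_r}$ from $w_r(\bv,\theta)$ to $w_rs_i(\bv,\theta)$.

The words $k_1,\dots,k_m$ and $i,k_1,\dots,k_{m-1}$ are reduced. So for $1 \leq r \leq m-1$, both $w_{r-1}\theta$ and $w_{r-1}s_i\theta$ have negative $k_r$-th entry. By Proposition \ref{prop:hecke}(a), we may compute $\sH_{r-1}$ in an orientation for which $k_r$ is a sink. Part (c) then gives $\sF_{k_r} \circ \sH_{r-1} \cong \sH_r \circ \sF_{k_r}$, and therefore
\[
\sF_{k_{m-1}} \circ \dots \circ \sF_{k_1} \circ \sH_0 \cong \sH_{m-1} \circ \sF_{k_{m-1}} \circ \dots \circ \sF_{k_1}
\]
The $k_m$-th entry of $w_{m-1}\theta$ is also negative. By part (b) and Lemma \ref{lem:rank two}, we have $\sH_0 \cong \sF_i$ and $\sH_{m-1} \cong \sF_{k_m}$.
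\end{proof}

\subsection{Changing the orientation}
\label{sub:proof}

We begin by presenting $\bZ_{\CC}$ as in \eqref{eqn:syzygy}. The map $f_l$ is invertible for $l \notin J$, and we use it to identify $N$ and $N'$ away from $J$. Let $\fA$ be the smooth stack of the remaining linear maps $\e_k,\e_k',x_a,x_a',f_k$. For $k \in J$, and for the arrows $a : k \rightarrow l$ of $\Omega$ which meet $J$, the equations of a homomorphism are
\[
e_k = \e_k'f_k - f_k\e_k, \qquad e_a = x_a'f_k - f_lx_a
\]
Put $e_k^{(n)} = \sum_{r=0}^{n-1} (\e_k')^{n-1-r}e_k\e_k^r$, with the convention that $f_k = 1$ and $e_k=0$ outside $J$. The equations satisfy one syzygy for each $a : k \rightarrow l$ in $\Omega$, namely
\begin{equation}
\label{eqn:hecke syzygy}
h_a'f_k - f_lh_a = (\e_l')^{n_{lk}}e_a + e_a\e_k^{n_{kl}} + e_l^{(n_{lk})}x_a + x_a'e_k^{(n_{kl})}
\end{equation}
The equations and the syzygies are the two differentials of the standard three-term complex which computes $R\Hom(N,N')$. Hence they present the derived stack of homomorphisms, and this stack is quasi-smooth exactly where the map \eqref{eqn:syzygy} is surjective.

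If $a$ has an endpoint outside $J$, then $h_a$ or $h_a'$ appears in \eqref{eqn:hecke syzygy} with coefficient $\pm 1$. So surjectivity is a condition on the data inside $J$ alone, as is membership in $\CC$. We may thus shrink $\fA$ by an open condition on these data to get a chart of $\bZ_{\CC}$. No shrinking is needed if $J = \{k\}$ and $\CC = \CC(k)$.

Now apply Lemma \ref{lem:kernel}. The coordinates dual to \eqref{eqn:hecke syzygy} are maps $g_a : V_l' \rightarrow V_k$, and they determine the arrows opposite to $\Omega$ by
\[
x_{\bar a} = g_af_l, \qquad x'_{\bar a} = f_kg_a
\]
By \eqref{eqn:swap}, the kernel is $\{e,t\} \otimes \D(F - T_{p_1})$. Here $t = \alpha^\vee g$ is read off by pairing the $g_a$ with the right-hand sides of \eqref{eqn:hecke syzygy}, and
\begin{equation}
\label{eqn:twist}
\D(F - T_{p_1}) = \prod_{k \in J} q^{2d_kv_k'(v_k-v_k')} \bigotimes_{(a : k \rightarrow l) \in \Omega} \D \big(\Hom(V_k-V_k',V_l') \otimes t_a \big)
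\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:hecke}]
(a) An edge disjoint from $J$ only imposes that its two maps be the same on both sides, and its factors $L_a$ cancel. So consider an edge $k \sim l$ with $k \in J$ and $l \notin J$, and let $a$ be the arrow $k \rightarrow l$.

If $a \in \Omega$, then $g_a = x_{kl}$ and $e_a = x'_{lk}f_k - x_{lk}$. If $\bar a \in \Omega$, then $g_{\bar a} = x'_{lk}$ and $e_{\bar a} = x'_{kl} - f_kx_{kl}$. In both cases this equation is transverse, so we may delete it and restrict to its zero locus. Either way, we are left with free coordinates $x_{kl},x'_{lk}$ and the relations
\begin{equation}
\label{eqn:symmetric}
x_{lk} = x'_{lk}f_k, \qquad x'_{kl} = f_kx_{kl}
\end{equation}
Either way, the edge contributes to $t$ the linear form $e_k \mapsto \Tr \big(x'_{lk}e_k^{(n_{kl})}x_{kl} \big)$. So the two kernels agree, apart from their twists. Passing from $\bar a$ to $a$ multiplies

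\begin{itemize}[leftmargin=*]
\item the twist \eqref{eqn:twist} by $\D(R_a - R_a') = L_a(L_a')^{-1}q^{d_av_l(v_k'-v_k)}$,
\item the normalization $L_\Omega'L_\Omega^{-1}$ by $L_a'L_a^{-1}$,
\item the character $q^{\langle \bv,\bv-\bv' \rangle_\Omega}$ by $q^{d_av_l(v_k-v_k')}$.
\end{itemize}

\noindent The product of these three factors is $1$.

\medskip

\noindent (b) By part (a) for $J = \{k\}$, we may assume that $k$ is a sink. Relations \eqref{eqn:symmetric} coincide with \eqref{eqn:z}, and the contributions to $t$ add up to $\Phi\Psi'$. So the kernel is that of $\sP_k$. The twist \eqref{eqn:twist} equals $q^{2d_kv_k'(v_k-v_k')}$, while $\langle \bv,\bv-\bv' \rangle_\Omega = -d_kv_k'(v_k-v_k')$. Thus we recover formula \eqref{eqn:explicit}. By Lemma \ref{lem:stable} and base change, restricting the correspondence to $\fU_{\bv} \times \bar{\fU}_{\bv'}$ does not affect the resulting functor between the semistable loci.

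\medskip

\noindent (c) For the same reason, we may compute $\sH_{\CC}$ over the loci where $\Phi$ is surjective for both $N$ and $N'$, and $\sH_{\Sigma_k\CC}$ over the loci where $\Psi$ is injective. The functor $\Sigma_k$ is an equivalence in families, it preserves cones, and it does not change the components at $I'$. So it identifies the two restricted correspondences, compatibly with \eqref{eqn:bgp} on both sides. It remains to compare the powers of $q$. The terms of $\langle \bv,\bv-\bv' \rangle_\Omega$ which involve $k$ add up to $-d_k(s_k\bv)_k(v_k-v_k')$, and so do those of $\langle s_k\bv,s_k\bv-s_k\bv' \rangle_{s_k\Omega}$.
\end{proof}

\subsection{Wall-crossing}
\label{sub:wall}

For a cocharacter $\lambda$ of $G_{\bv}$ and a representation $E$, let $\mathrm{wt}(E)$ be the sum of the $\lambda$-weights of $E$, and let $|E|$ be the sum of their absolute values. Given a generic $\delta \in \BR^I$, consider the interval
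\[
I_\lambda(\delta) = \sum_{i \in I} \delta_i \, \mathrm{wt}(V_i) - \frac 12 \mathrm{wt}(R^{\Omega_0}) + \frac 12 \Big[ -|R^{\Omega_0}|, |R^{\Omega_0}| \Big]
\]
where $R^\Omega = \bigoplus_{a \in \Omega} R_a$. Let $\mathbb{M}_\delta \subset \MF(\fY_{\bv})$ be generated by the factorizations whose terms are induced from representations with $\lambda$-weights in $I_\lambda(\delta)$ for all $\lambda$. The $G_{\bv}$-representation $R_{\bv}$ is self-dual. So by \cite[Theorem 3.2 and Section 5]{HLS}, restriction $\mathbb{M}_\delta \rightarrow \MF_{\bv}^\theta$ is an equivalence for every generic $\theta$. We obtain equivalences
\[
\wc^\delta_{\theta' \leftarrow \theta} : \MF_{\bv}^\theta \xleftarrow{\sim} \mathbb{M}_\delta \xrightarrow{\sim} \MF_{\bv}^{\theta'}
\]
which compose transitively when $\delta$ is fixed.

They can be computed locally near any $\theta^0 \in \BR^I$. Call $\CE \in \MF_{\bv}^{\theta^0}$ \emph{$\delta$-bounded} if $H^\bullet(\CE|_M)$ has weights in $I_\lambda(\delta)$ whenever $\lambda$ fixes a $\theta^0$-semistable critical point $M$. Objects of $\mathbb{M}_\delta$ restrict to $\delta$-bounded ones.

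For generic $\theta$ close to $\theta^0$, the complement of $R_{\bv}^{\theta\text{-ss}}$ in $R_{\bv}^{\theta^0\text{-ss}}$ is a union of Kempf--Ness strata. For the cocharacter $\lambda$ of a stratum, the length of $I_\lambda(\delta)$ is the total weight of its conormal bundle, and the endpoints are not integers. The window theorem (\cite{BFK, HL}) says that restriction to the semistable locus is fully faithful on objects whose weights along the fixed loci of the strata lie in such intervals. Hence a $\delta$-bounded $\CE$ is determined by $\CE|_\theta$, so it comes from $\mathbb{M}_\delta$, and
\begin{equation}
\label{eqn:local}
\wc^\delta_{\theta' \leftarrow \theta} (\CE|_\theta) \cong \CE|_{\theta'}
\end{equation}
functorially in $\CE$, for all generic $\theta,\theta'$ close to $\theta^0$. The next result is an instance of the compatibility of windows with Kn\"orrer periodicity (compare \cite{T}).

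\begin{proposition}
\label{prop:window}
If $\delta,\theta,\theta'$ are generic and $\theta_k,\theta'_k<0$, then
\[
\sF_k \circ \wc^\delta_{\theta' \leftarrow \theta} \cong \wc^{s_k\delta}_{s_k\theta' \leftarrow s_k\theta} \circ \sF_k
\]
\end{proposition}

\begin{proof}
By transitivity, we may assume that $\theta$ and $\theta'$ are close to some $\theta^0$ with $\theta_k^0<0$. By \eqref{eqn:local}, it suffices to show that $\sF_k$ takes $\delta$-bounded objects of $\MF_{\bv}^{\theta^0}$ to $s_k\delta$-bounded objects.

The extreme weights of $\wedge^\bullet E^*$ are $\frac 12(\pm|E| - \mathrm{wt}(E))$. In Lemma \ref{lem:fibers}, we have $T_{p_1} + R^\Omega = T_{p_2} + \bar R^{s_k\Omega}$ as representations of $\lambda$, since both sides are the tangent complex of $\fA$. So that lemma shows that the largest and the smallest weight of a fiber, measured relative to
\[
\frac 12 \Big(\pm|R^\Omega| - \mathrm{wt}(R^\Omega) \Big) \qquad \text{and} \qquad \frac 12 \Big(\pm|\bar R^{s_k\Omega}| - \mathrm{wt}(\bar R^{s_k\Omega}) \Big)
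\]
on the source and the target respectively, are preserved by $\K\Sigma_{k*}\K^{-1}$. For every orientation, $|R^\Omega| = |R^{\Omega_0}|$ and $2\,\mathrm{wt}(L_\Omega) = \mathrm{wt}(R^\Omega) - \mathrm{wt}(R^{\Omega_0})$. Thus $\sF_k$ has the same property, with $\Omega_0$ on both sides. Finally, $\bar V_k = \widetilde{V}_k - V_k$ implies that $\sum_i \delta_i\,\mathrm{wt}(V_i) = \sum_i (s_k\delta)_i\,\mathrm{wt}(\bar V_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:braid}]
Let $\theta$ be generic with negative entries. We define
\[
\sigma_k = \wc^\delta_{\theta \leftarrow s_k\theta} \circ \sF_k
\]
for any generic $\delta$ with $0<\delta_k<1$, and we first check that the choice of $\delta$ is immaterial. The semistable locus is the same for all $\theta$ with negative entries. By Lemma \ref{lem:stable}, so is the $s_k\theta$-semistable critical locus. Hence we may take $\theta$ and $s_k\theta$ close to the point $\theta^0$ with $\theta^0_k=0$ and all other entries $-1$.

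If $\lambda$ fixes a $\theta^0$-semistable point, then its non-zero weight spaces form a direct summand on which $\theta^0$ vanishes. So $\lambda$ only acts on $V_k$, say with weights $\lambda_b$. Then $I_\lambda(\delta)$ is the Minkowski sum $\sum_b \lambda_b(\delta_k+\Delta)$, for a fixed interval $\Delta$ with integer endpoints. The $GL(V_k)$-weights allowed in $\mathbb{M}_\delta$ have all their coordinates in $(\delta_k+\Delta) \cap \BZ$, and this set is the same for all $\delta_k \in (0,1)$. Thus objects of $\mathbb{M}_\delta$ restrict to $\delta'$-bounded objects whenever $0<\delta_k'<1$, and our claim follows from \eqref{eqn:local}.

Now let $w = s_{k_1} \cdots s_{k_r}$ be any reduced decomposition. Suppose that the generic $\delta$ takes values in $(0,1)$ on all positive roots which are made negative by $w^{-1}$. We claim that
\begin{equation}
\label{eqn:final}
\sigma_{k_1} \circ \dots \circ \sigma_{k_r} \cong \wc^\delta_{\theta \leftarrow w\theta} \circ \sF_{k_1} \circ \dots \circ \sF_{k_r}
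\end{equation}
Write $k = k_1$ and $w = s_kw'$. Then $0<\delta_k<1$, the $k$-th entry of $w'\theta$ is negative, and $s_k\delta$ satisfies the hypothesis for $w'$. Proposition \ref{prop:window} gives
\[
\sigma_k \circ \wc^{s_k\delta}_{\theta \leftarrow w'\theta} \cong \wc^\delta_{\theta \leftarrow s_k\theta} \circ \wc^\delta_{s_k\theta \leftarrow w\theta} \circ \sF_k \cong \wc^\delta_{\theta \leftarrow w\theta} \circ \sF_k
\]
and \eqref{eqn:final} follows by induction on $r$. Any generic $\delta$ with small enough positive entries satisfies the hypothesis. By Theorem \ref{thm:main}, the right-hand side of \eqref{eqn:final} only depends on $w$, and hence so does the left-hand side.
\end{proof}

\end{document}
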